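# A pathwise proof of the reduction theorem for reflected BSDEs with a random horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aksamit, Li and Rutkowski showed that a generalized reflected BSDE, stopped at a random time with positive Azéma supermartingale, can be reduced to an equation in the reference filtration and reconstructed from it. We derive both directions from one pathwise identity. The proof uses no martingale representation, no Itô formula and no moment conditions. It also shows that the two sets of solutions are in bijection.

## 1. Introduction

Let $\mathbb G$ be the progressive enlargement of a filtration $\mathbb F$ by a random time $\vartheta$. Aksamit, Li and Rutkowski [1] study BSDEs and reflected BSDEs in $\mathbb G$ that are stopped at $\vartheta$. The driver is làdlàg and the barrier is optional. In place of immersion, density or avoidance hypotheses, they assume only that the Azéma supermartingale $G$ is positive. Their main result has two halves (all numbering and comparisons refer to the arXiv version).

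* **Reduction** (Propositions 7.1 and 10.1). A solution of the $\mathbb G$-equation yields processes that satisfy an explicit equation in $\mathbb F$.
* **Construction** (Propositions 8.1 and 11.1). A solution of the $\mathbb F$-equation that satisfies a coupling condition yields a solution of the $\mathbb G$-equation.

Their reduction conditions the equation on $\mathbb F$ and computes the dynamics of $1/G$. It then applies Gal'čuk's optional integration by parts formula and represents two auxiliary martingales. Their construction is a separate pathwise computation. Together these take ten lemmas (7.1–7.5, 8.1, 11.1 and 15.1–15.3).

I know of no other proof in this generality. Kharroubi and Lim [10] and Crépey and Song [7] treat non-reflected equations under additional hypotheses on $\vartheta$. Alsheyab and Choulli [3] use Snell envelopes to treat a Brownian filtration and càdlàg barriers. Ouknine and Elmansouri [11] transfer Skorokhod conditions by dual projection, and prove reconstruction for Brownian Cox models with continuous barriers.

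**What is new.** We compare the errors in the two equations for an arbitrary candidate, whether or not it is a solution. Up to the horizon,

$$
\text{error in }\mathbb G\;=\;\text{error in }\mathbb F\;+\;(\text{error in the coupling condition at }\vartheta)\,\mathbf 1_{[\vartheta,\infty)} .
$$

If both terms on the right vanish, so does the left side. This is the construction. If the left side vanishes, then the first term vanishes before $\vartheta$, hence everywhere because $G>0$, and the second term vanishes too. This is the reduction.

The complete proof consists of Lemmas 1 and 2 and Section 4. It gives more than [1] states:

* The correspondence is a bijection. In particular, the coupling condition is necessary, and the same integrand $Z$ appears in both equations.
* The predictable representation property is not needed.
* The horizon of the reduced equation may be infinite.

Section 5 recovers the exact formulations of [1]. The existence results for particular generators, which [1] deduces from other existence theorems, are applications and are not reproved here.

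**Credit for the ingredients.** The reduced equation and the lifting formula come from [1], and our identity is a reversible form of the computation in its Lemma 8.1. Uniqueness of reductions when $G>0$ is classical; see, for example, [3]. The analogy between reduction and a change of measure is discussed by Song [13]. Transfer results for stochastic integrals, of the same kind as Lemma 2, appear in [9] and [6]. We prove the versions we need.

## 2. Setting and two lemmas

The probability space is complete, and $\mathbb F$ and $\mathbb G$ satisfy the usual conditions. The time $\vartheta$ takes values in $(0,\infty]$. Let $A=\mathbf 1_{[\vartheta,\infty)}$, with dual $\mathbb F$-optional projection $A^o$. Let $G$ and $\widetilde G$ be the $\mathbb F$-optional projections of $\mathbf 1_{[0,\vartheta)}$ and $\mathbf 1_{[0,\vartheta]}$, and put $m=G+A^o$.

Fix an $\mathbb F$-stopping time $\tau\le\infty$. Our hypothesis is

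$$
G>0\quad\text{on }[0,\tau].
$$

Intervals are subsets of $\mathbb R_+$, and relations between processes hold up to evanescence. **Before $\vartheta$** means on $[0,\tau]\cap[0,\vartheta)$. The letter $T$ denotes any bounded $\mathbb F$-stopping time with $T\le\tau$.

We write $H\bullet S=\int_{(0,\cdot]}H\,dS$. For a process $C$ of finite variation, not necessarily right-continuous, put

$$
\Delta C=C-C_-,\qquad (H\star C)_t=\sum_{0\le s<t}H_s\,(C_{s+}-C_s),\qquad C^r=C-1\star C .
$$

Then $C^r$ is càdlàg, and $H\star C$ is the integral written $H\star C^g_+$ in [1]. A Stieltjes integral or a sum *exists* if it converges absolutely on compact intervals.

We use two textbook facts about progressive enlargement [9, Ch. IV], [2]. Both are also used in [1].

* **(E1)** A $\mathbb G$-optional process agrees on $[0,\vartheta)$ with an $\mathbb F$-optional process. A $\mathbb G$-predictable process agrees on $[0,\vartheta]$ with an $\mathbb F$-predictable process.
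* **(E2)** If $S$ is an $\mathbb F$-semimartingale, then $S^\vartheta$ is a $\mathbb G$-semimartingale.

Stochastic integrals have their usual meaning [4, 12]. A predictable $Z$ is $S$-integrable if and only if the sequence $(Z\mathbf 1_{\{|Z|\le n\}})\bullet S$ is Cauchy in Émery's topology, and $Z\bullet S$ is then its limit. Semimartingales $S^n$ null at $0$ tend to $0$ in this topology if and only if $\sup_{s\le t}|(H^n\bullet S^n)_s|\to0$ in probability for every $t$ and all predictable $H^n$ with $|H^n|\le1$.

**Lemma 1.**

(a) *The measures $\mathbb P$ and $\mathbb P(\,\cdot\cap\{\vartheta>T\})$ are equivalent on $\mathcal F_T$.*

(b) *For $\mathbb F$-optional processes, each of the following holds on $[0,\tau]$ as soon as it holds before $\vartheta$: an equality or inequality; monotonicity; finite variation on compact intervals; existence of $H\bullet C^r$ or of $H\star C$.*

*Proof.* (a) On $\mathcal F_T$, the second measure has density $G_T>0$.

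(b) The event that the property fails on $[0,T]$ belongs to $\mathcal F_T$. For existence of the integrals this is clear. In the other cases it follows from the measurable projection theorem [8]: a violated relation, a decrease, or a variation larger than $n$ is witnessed by finitely many times in $[0,T]$. By assumption the event meets $\{\vartheta>T\}$ in a null set, so it is null by (a). Take $T=\tau\wedge n$ for all $n$. ∎

**Lemma 2.** *Let $S$ be an $\mathbb R^d$-valued $\mathbb F$-semimartingale stopped at $\tau$, and let $Z$ be $\mathbb F$-predictable. Then $Z$ is $S$-integrable in $\mathbb F$ if and only if it is $S^\vartheta$-integrable in $\mathbb G$. In that case $Z\bullet S^\vartheta=(Z\bullet S)^\vartheta$.*

*Proof.* The formula holds for elementary $Z$, hence for bounded $Z$ by the monotone class theorem.

By the truncation criterion above, it remains to show the following for $\mathbb F$-semimartingales $S^n$ null at $0$ and stopped at $\tau$: in Émery's topology, $S^n\to0$ in $\mathbb F$ if and only if $(S^n)^\vartheta\to0$ in $\mathbb G$. By (E1), the test integrands $H^n$ may be taken $\mathbb F$-predictable in both cases. By the bounded case, we are then comparing

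$$
\sup_{s\le T}|(H^n\bullet S^n)_s|\qquad\text{and}\qquad\sup_{s\le T\wedge\vartheta}|(H^n\bullet S^n)_s| .
$$

The first variable is $\mathcal F_T$-measurable, dominates the second, and equals it on $\{\vartheta>T\}$. By Lemma 1(a), one tends to $0$ in probability if and only if the other does. ∎

## 3. The theorem

### The data

Let $M$ be an $\mathbb R^d$-valued $\mathbb F$-local martingale. As in [1], following [5], define

$$
\Gamma=\widetilde G^{-1}\bullet A^o,\qquad \widetilde M=M-\widetilde G^{-1}\bullet[M,m],\qquad N=A-\Gamma^\vartheta ,
$$

all stopped at $\tau$. These processes exist because $\widetilde G\ge G$ and the paths of the positive supermartingale $G$ are bounded away from $0$ on $[0,T]$. The remaining data are those of [1, Assumption 3.1].

* The reward is $\widehat X=X\mathbf 1_{[0,\vartheta)}+R_\vartheta A$, where $X$ and $R$ are real $\mathbb F$-optional processes. We do not need them to be bounded.
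* The $\mathbb R^k$-valued driver $\widehat D$ is the sum of a $\mathbb G$-predictable process and an $\mathbb F$-optional process, both of finite variation.
* The $\mathbb R^k$-valued generators $\widehat F^r(y,z,u)$ and $\widehat F^g(y,z,u)$ are $\mathbb G$-predictable and $\mathbb G$-optional, respectively. As usual, measurability is joint with $(y,z,u)$, so that processes can be substituted for the arguments.

By (E1) and Lemma 1(b), there is an $\mathbb F$-optional $D$, of finite variation on $[0,\tau]$, with $D=\widehat D$ on $[0,\vartheta]$. By (E1) and the monotone class theorem, there are an $\mathbb F$-predictable generator $F^r$ and an $\mathbb F$-optional generator $F^g$ such that, for all $(y,z,u)$ simultaneously,

$$
F^r=\widehat F^r\ \text{ on }[0,\vartheta],\qquad F^g=\widehat F^g\ \text{ on }[0,\vartheta).
$$

If an optional process $H$ has no left limits, $H_-$ denotes its left upper limit, which is predictable [8, IV.90].

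Fix a sign $\varepsilon\in\{1,-1\}$. The convention of [1, Definition 10.1] is $\varepsilon=1$, and the usual convention for a lower barrier is $\varepsilon=-1$. The proof is the same for both.

### The two problems

For $\mathbb H=\mathbb F$ or $\mathbb G$, an *$\mathbb H$-quadruple* $(Y,Z,U,L)$ consists of

* an $\mathbb H$-optional process $Y$;
* an $\mathbb R^d$-valued $\mathbb H$-predictable process $Z$;
* an $\mathbb F$-optional process $U$;
* an $\mathbb H$-predictable nondecreasing process $L$ with $L_0=0$, not necessarily right-continuous.

Such an $L$ is strongly predictable in the sense of [1], since $L_+$ is càdlàg and adapted. Each equation below includes the requirement that its integrals exist.

**Problem (G).** Find a $\mathbb G$-quadruple $(\widehat Y,\widehat Z,U,\widehat L)$ such that, on $[0,\tau\wedge\vartheta]$,

$$
\widehat Y=\widehat Y_0+\widehat F^r(\widehat Y,\widehat Z,U)\bullet\widehat D^r+\widehat F^g(\widehat Y,\widehat Z,U)\star\widehat D+\widehat Z\bullet\widetilde M^\vartheta+U\bullet N+\varepsilon\widehat L,\tag{G1}
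$$

$$
\widehat Y_{\tau\wedge\vartheta}=\widehat X_{\tau\wedge\vartheta}\quad\text{if }\tau\wedge\vartheta<\infty,\tag{G2}
$$

$$
\widehat Y\ge\widehat X,\qquad \mathbf 1_{\{\widehat Y_-\ne\widehat X_-\}}\bullet\widehat L^r=0,\qquad \mathbf 1_{\{\widehat Y\ne\widehat X\}}\star\widehat L=0.\tag{G3}
$$

For an $\mathbb F$-quadruple $(Y,Z,U,L)$, put

$$
\delta=\big(F^r(R,Z,U)-F^r(Y,Z,U)\big)\cdot\Delta D^r,\qquad \rho=R-Y-\delta,
$$

$$
B=F^r(Y,Z,U)\bullet D^r+F^g(Y,Z,U)\star D+\varepsilon L .
$$

**Problem (F).** Find an $\mathbb F$-quadruple $(Y,Z,U,L)$ such that, on $[0,\tau]$,

$$
Y=Y_0+B+Z\bullet\widetilde M-\rho\bullet\Gamma\qquad\text{and}\qquad U=\rho\quad d\Gamma\text{-a.e.},\tag{F1}
$$

$$
Y_\tau=X_\tau\quad\text{if }\tau<\infty,\tag{F2}
$$

$$
Y\ge X,\qquad \mathbf 1_{\{Y_-\ne X_-\}}\bullet L^r=0,\qquad \mathbf 1_{\{Y\ne X\}}\star L=0.\tag{F3}
$$

The equations force $Y$ and $\widehat Y$ to be làdlàg. We identify two solutions if they agree on the interval on which the problem is posed.

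The **lift** of an $\mathbb F$-quadruple is the $\mathbb G$-quadruple with the same $U$ and with

$$
\widehat Y=Y\mathbf 1_{[0,\vartheta)}+R_\vartheta A,\qquad \widehat Z=Z^\vartheta,\qquad \widehat L=L^\vartheta .
$$

**Theorem 3.** *Lifting is a bijection from the solutions of (F) onto the solutions of (G). The same holds for the non-reflected problems, in which $L=\widehat L=0$ and (F3), (G3) are dropped.*

## 4. Proof of the theorem

**Step 1: every solution of (G) is the lift of a unique $\mathbb F$-quadruple.** Apply (E1) to $\widehat Y,\widehat Z,\widehat L$ to obtain $Y,Z,L$. By Lemma 1(b), $L$ is nondecreasing on $[0,\tau]$, and the quadruple is unique there. By (G2), $\widehat Y_\vartheta=R_\vartheta$ whenever $\vartheta\in[0,\tau]$. So the solution is the lift of $(Y,Z,U,L)$.

Now fix any $\mathbb F$-quadruple. We show that it solves (F) if and only if its lift solves (G).

**Step 2: the identity.** On $[0,\tau\wedge\vartheta]$, the definitions and Lemma 2 give

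$$
\begin{aligned}
\widehat Y&=Y+(R-Y)_\vartheta A,\\
\widehat F^r(\widehat Y,\widehat Z,U)\bullet\widehat D^r&=F^r(Y,Z,U)\bullet D^r+\delta_\vartheta A,\\
\widehat F^g(\widehat Y,\widehat Z,U)\star\widehat D&=F^g(Y,Z,U)\star D,\\
\widehat Z\bullet\widetilde M^\vartheta&=Z\bullet\widetilde M,\\
U\bullet N&=-U\bullet\Gamma+U_\vartheta A .
\end{aligned}
$$

In the second line the integrands differ only at $\vartheta$, where $\widehat Y=R$. The third line involves only times $s<\vartheta$.

By Lemmas 1(b) and 2, the integrals on the left exist on $[0,\tau\wedge\vartheta]$ if and only if those on the right exist on $[0,\tau]$. Each problem requires one of these two conditions, so we may assume both.

Let $\widehat V$ be the right side of (G1), and let $V=Y_0+B+Z\bullet\widetilde M-U\bullet\Gamma$. Subtracting the last four lines from the first, and using $\widehat L=L$, gives

$$
\boxed{\ \widehat Y-\widehat V=(Y-V)+(\rho-U)_\vartheta\,A\quad\text{on }[0,\tau\wedge\vartheta].\ }\tag{1}
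$$

**Step 3: (F1) is equivalent to (G1).** Condition (F1) says that $Y=V$ and that $U=\rho$ holds $d\Gamma$-a.e. By the definition of $A^o$,

$$
\mathbb E\int_{(0,\tau]}|\rho-U|\,dA=\mathbb E\int_{(0,\tau]}|\rho-U|\,\widetilde G\,d\Gamma .\tag{2}
$$

Since $\widetilde G>0$, the last term of (1) vanishes if and only if $U=\rho$ holds $d\Gamma$-a.e. Hence (F1) implies (G1).

Conversely, suppose that $\widehat Y=\widehat V$. Before $\vartheta$ we have $A=0$, so (1) gives $Y=V$ there. By Lemma 1(b), $Y=V$ on $[0,\tau]$. The last term of (1) therefore vanishes too, and (F1) holds.

**Step 4: the remaining conditions.** Since $\widehat Y_\vartheta=R_\vartheta=\widehat X_\vartheta$, the terminal condition and the barrier inequality are automatic at $\vartheta$. Thus (G2) says that $(Y-X)\mathbf 1_{[\tau]}=0$ before $\vartheta$, and $\widehat Y\ge\widehat X$ says that $Y\ge X$ before $\vartheta$.

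Moreover, $(\widehat Y_-,\widehat X_-)=(Y_-,X_-)$ on $(0,\vartheta]$ and $(\widehat Y,\widehat X)=(Y,X)$ on $[0,\vartheta)$. So the two integrals in (G3) are those in (F3), stopped at $\vartheta$. By Lemma 1(b), (G2) is equivalent to (F2), and (G3) is equivalent to (F3). ∎

## 5. The formulations in [1]

Nothing in this section is needed for Theorem 3. Its purpose is to check that the theorem contains the statements of [1].

### Horizon and backward form

In [1], $\vartheta$ is finite, $G>0$ everywhere, and the horizon is $\widehat\tau\wedge\vartheta$ for a $\mathbb G$-stopping time $\widehat\tau$. This horizon equals $\tau\wedge\vartheta$ for some $\mathbb F$-stopping time $\tau$ [2]. We allow $\tau=\infty$ because $\widehat\tau=\vartheta$ forces it.

Conditions (G1)–(G3) are Definition 10.1 of [1], written forwards. For finite $\tau$, the equation in (F1) together with (F2) reads

$$
\begin{aligned}
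Y_t=X_\tau&-\int_{(t,\tau]}F^r_s(Y_s)\,dD^r_s-\sum_{t\le s<\tau}F^g_s(Y_s)(D_{s+}-D_s)-\int_{(t,\tau]}Z_s\,d\widetilde M_s\\
&+\int_{(t,\tau]}\Big[R_s-Y_s-\big(F^r_s(R_s)-F^r_s(Y_s)\big)\Delta D^r_s\Big]d\Gamma_s-\varepsilon(L_\tau-L_t),
\end{aligned}
$$

with the arguments $Z_s,U_s$ suppressed. This is the reduced equation of [1].

### The coupling condition

In [1] the coupling condition is written $U\bullet N=\rho\bullet N$. It implies $(U-\rho)\bullet\Gamma=0$ before $\vartheta$, hence on $[0,\tau]$ by Lemma 1(b). That is, $U=\rho$ holds $d\Gamma$-a.e. The converse on $[0,\tau]$ follows from (2). So Theorem 3 contains Propositions 8.1 and 11.1 of [1].

### The integrand $z$

Propositions 7.1 and 10.1 of [1] state the reduced equation with $z\bullet\widetilde M$ in place of $Z\bullet\widetilde M$. There

$$
z=(\psi-Y_-\nu)/G_-,\qquad m=1+\nu\bullet M,\qquad K=K_0+\psi\bullet M,
$$

and $K$ is the martingale obtained by conditioning (G1) on $\mathbb F$. In our notation it is

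$$
K=GY+(R-\delta)\bullet A^o-\widetilde G\bullet B^r-G\star B .\tag{3}
$$

This is (7.5) of [1] with the reflection included. It is the form that the proofs in [1] require: $G^{-1}$ in (7.3) should read $\widetilde G^{-1}$, and the printed formula (10.2) does not match the decomposition of $GY$ used after it.

Theorem 3 makes $z$ unnecessary, but the formula follows from one integration by parts.

**Proposition 4.** *Let $(Y,Z,U,L)$ solve (F), and define $K$ on $[0,\tau]$ by (3).*

(a) *We have $K=Y_0+(G_-Z)\bullet M+Y_-\bullet m$. Consequently $z\bullet\widetilde M=Z\bullet\widetilde M$ for any $\psi,\nu$ as above.*

(b) *Let $\widehat B=B^\vartheta+\delta_\vartheta A$ be the sum of the generator and reflection terms in (G1). Assume the conditions under which [1] takes expectations: $\tau$ is finite, $R$ is bounded and, on $[0,\tau]$, $\widehat B$ has integrable variation and $\widehat Y-\widehat B$ is a uniformly integrable $\mathbb G$-martingale. Then $K_{t\wedge\tau}=\mathbb E[K_\tau\mid\mathcal F_t]$.*

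*Proof.* We use the standard relations $\widetilde G=G+\Delta A^o=G_-+\Delta m$.

(a) Put $\Phi(S)=G_-\bullet S+[m,S]$. If $S$ is càdlàg and of finite variation, then $\Phi(S)=\widetilde G\bullet S$. Hence $\Phi(\widetilde M)=\Phi(M)-[M,m]=G_-\bullet M$.

Write $Y=S+1\star B$, where $S=Y_0+B^r+Z\bullet\widetilde M-\rho\bullet\Gamma$. Then

$$
\Phi(S)=\widetilde G\bullet B^r+(G_-Z)\bullet M-\rho\bullet A^o .
$$

Integrating $GS$ and $G\,(1\star B)$ by parts, with $G=m-A^o$, gives

$$
GY=Y_0+\Phi(S)+Y_-\bullet m-Y\bullet A^o+G\star B .
$$

Since $\rho+Y=R-\delta$, this is the stated formula for $K$.

It follows that $(z-Z)\bullet M=0$. For each truncation $H=(z-Z)\mathbf 1_{\{|z-Z|\le n\}}$ we then have $H\bullet\widetilde M=H\bullet M-\widetilde G^{-1}\bullet[H\bullet M,m]=0$. Thus $(z-Z)\bullet\widetilde M=0$.

(b) With $b=\delta+\Delta B$, we have

$$
\begin{aligned}
\widehat Y-\widehat B&=\mathbf 1_{[0,\vartheta)}Y+(R-b)\bullet A-\mathbf 1_{[0,\vartheta)}\bullet B^r-\mathbf 1_{[0,\vartheta)}\star B,\\
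K&=GY+(R-b)\bullet A^o-G\bullet B^r-G\star B .
\end{aligned}
$$

Let $\sigma\le\tau$ be an $\mathbb F$-stopping time. Every term in the first line is integrable at $\sigma$, because the variation of $\widehat B$ dominates that of each of its three pieces. By the defining properties of $G$ and $A^o$, the two lines have the same expectation at $\sigma$, term by term. So $\mathbb EK_\sigma=\mathbb EY_0$ for every such $\sigma$, which proves the claim. ∎

With Theorem 3, this gives Propositions 7.1 and 10.1 of [1].

### When $G$ reaches zero

Let $\eta$ be the first zero of $G$. Section 5 of [1] extends the results to the case where $\widetilde G_\eta>0$ on $\{\eta<\infty\}$. It replaces $(\vartheta,\tau)$ by $(\vartheta',\tau\wedge\eta)$, where $\vartheta'=\vartheta$ on $\{\vartheta<\eta\}$ and $\vartheta'=\infty$ otherwise. The Azéma supermartingale of $\vartheta'$ equals $G$ on $[0,\eta)$ and $\widetilde G_\eta$ at $\eta$. It is therefore positive on $[0,\tau\wedge\eta]$, and Theorem 3 applies to this pair as it stands.
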